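\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Sym}{Sym}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Generic identifiability of polynomial vectors]{Generic identifiability of polynomial vectors in many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In sufficiently many variables, a general vector of forms of degrees $2\le d_1\le\dots\le d_r$ has a unique simultaneous Waring decomposition only if it is a pair of quadrics. The number of forms and their degrees are arbitrary. In ten or more variables there are at most finitely many further cases, up to a trivial operation. The obstruction is real: a sum map that folds at a real point cannot be birational.
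\end{abstract}
\maketitle

\section{Introduction}

The Waring problem for polynomials asks for the shortest expression of a form as a sum of powers of linear forms. When the general form has only one such expression, we obtain a canonical form. Sylvester found one for binary forms of odd degree and for quaternary cubics, and Hilbert found one for ternary quintics. Galuppi and Mella \cite{GM} proved that there are no others. The same question makes sense for several forms that share their linear forms.

\begin{dfn}
Let $2\le d_1\le\dots\le d_r$, and let $f=(f_1,\dots,f_r)$ with $f_j\in\C[x_0,\dots,x_n]_{d_j}$. A \emph{Waring decomposition} of $f$ of length $k$ is an expression
\[
f=\sum_{i=1}^k\,(c_{i1}\ell_i^{d_1},\dots,c_{ir}\ell_i^{d_r}),
\]
with $\ell_i$ linear and $c_{ij}\in\C$, taken up to the order of the summands. The case $(n;d_1,\dots,d_r)$ is \emph{identifiable} if the general $f$ has exactly one decomposition of minimal length $k$. An identifiable case is \emph{reduced} if $k<\binom{n+d_1}{n}$.
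\end{dfn}

Every identifiable case comes from a reduced one by adding forms that put no condition on the $\ell_i$; see Lemma \ref{lem:reduced}.

Binary forms were classified by Ciliberto and Russo \cite{CR}. For $n\ge2$ the known identifiable cases are Weierstrass' pair of quadrics $(n;2,2)$ and
\[
(2;5),\qquad(3;3),\qquad(2;2,3),\qquad(2;2,2,2,2),\qquad(2;3,3,4).
\]
The last one was discovered by Angelini, Galuppi, Mella and Ottaviani. They posed the classification as a guiding problem \cite[Question 1]{AGMO}, and they expected no further example. They confirmed this for pairs of ternary forms of consecutive degrees, and Beorchia and Galuppi \cite{BG} did so for all pairs of ternary forms. For related work on tensors, see \cite{HOOS,CM}. We answer the question for all vectors of forms in many variables.

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item There is an absolute constant $n_0$ such that, for $n\ge n_0$, the case $(n;d_1,\dots,d_r)$ is identifiable if and only if $r=2$ and $d_1=d_2=2$.
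\item Apart from the pairs of quadrics, there are only finitely many reduced identifiable cases with $n\ge9$.
\end{enumerate}
\end{thm}

The constant $n_0$ depends neither on $r$ nor on the degrees. For instance, if $n\ge n_0$ and $r\ge3$, then a general tensor in $\C^r\otimes S^2\C^{n+1}$ does not have a unique shortest partially symmetric decomposition. We do not compute $n_0$. We also do not treat $2\le n\le8$, so the theorem does not contain \cite{BG}.

The proofs in \cite{GM,AGMO,BG} degenerate a tangential projection, and they need the dimension of a linear system to be preserved exactly. We look instead for a real decomposition at which the tangent spaces are \emph{dependent}, and whose infinitesimal motions are all obstructed by a semidefinite Hessian. Every direction in which the Hessian is positive can be left out of the interpolation problem. We therefore only have to solve interpolation problems with room to spare.

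The second-order test is modeled on prestress stability in rigidity theory \cite{CW}. Forms with many isolated real zeros are used in a related way to bound Carath\'eodory numbers, and the grid in Section \ref{sec:first} is the one in \cite{DK}. For interpolation we use the splitting method of \cite{AOP,AB} and the stationarity argument of \cite{BC1,BC2}.

Section \ref{sec:setup} contains the obstruction and the interpolation tools. Section \ref{sec:reduction} divides the problem into three cases, which are settled in Propositions \ref{pro:first}, \ref{pro:second} and \ref{pro:third}.

\section{Geometric setup}\label{sec:setup}

Let $A=\C[x_0,\dots,x_n]_1$, with dual coordinates $z_0,\dots,z_n$, and let $w_d=\dim S^dA=\binom{n+d}{n}$. A \emph{point} is a nonzero $\ell\in A$, and all subvarieties of $A$ are cones. A form $g(z)$ of degree $d$ defines the linear functional $\ell^d\mapsto g(\ell)$ on $S^dA$, whose kernel we denote by $g^\perp$. Subspaces are \emph{independent} if their sum is direct.

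We call the summands of $V=\bigoplus_{j=1}^r e_j\otimes S^{d_j}A$ \emph{slots}. The nonzero vectors
\[
x(c,\ell)=\sum_j c_je_j\otimes\ell^{d_j}
\]
form a smooth irreducible variety $X$ of dimension $n+r$, the punctured cone over $\p(\bigoplus\oo_{\p^n}(d_j))$. In an identifiable case the \emph{sum map} $\Sym^kX\to V$ is birational. For a subspace $E\subset A$ containing $\ell$, put
\[
T(c,\ell,E)=\langle e_j\otimes\ell^{d_j}\mid 1\le j\le r\rangle+\Big\{\sum_jd_jc_je_j\otimes\ell^{d_j-1}v\;\Big|\;v\in E\Big\}.
\]
This space has dimension $r+\dim E-1$, and for $E=A$ it is the tangent space to $X$. If we keep only a nonempty set $J$ of slots, we write $V_J$ and $X_J$, and we form $T(c,\ell,E)$ in $V_J$.

\begin{pro}\label{pro:fold}
Let $h\ne0$ be a real linear form on $V_J$, and let $y_1,\dots,y_k$ be critical points of $h_{|X_J}$. Assume that
\begin{enumerate}
\item for $i\le k'$, the point $y_i$ is real and the Hessian of $h_{|X_J}$ at $y_i$ is positive semidefinite, with kernel $K_i$;
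\item the remaining points are permuted by complex conjugation;
\item the spaces $K_i$ for $i\le k'$ and $T_{y_i}X_J$ for $i>k'$ are independent.
\end{enumerate}
Then the sum map $\Sym^kX\to V$ is not birational.
\end{pro}

\begin{proof}
By homogeneity $y_i\in K_i$, so the $k$ points are distinct. They define a smooth real point $y$ of $S=\Sym^kX_J$. Let $\Phi:S\to V_J$ be the sum map. The kernel of $d\Phi_y$ on the real tangent space consists of relations $\sum v_i=0$ with $v_i\in T_{y_i}X_J$. By (1) and (3), the sum of the first $k'$ Hessians is positive definite on this kernel.

Replace $y_i$ by $ty_i$ for $i>k'$. This leaves the tangent spaces unchanged and divides the corresponding Hessians by $t$. Taking $t\gg0$, we may assume that the Hessian of $h\circ\Phi$ is positive definite on $\ker d\Phi_y$. Set
\[
\varphi(f)=h(f-\Phi(y))+C\,\|f-\Phi(y)\|^2\qquad(f\in V_J(\R)).
\]
For $C\gg0$ the function $G=\varphi\circ\Phi$ has a nondegenerate local minimum at $y$, with value $0$. Choose a closed ball $B\subset S(\R)$ around $y$ and $\varepsilon>0$ such that $G\ge0$ on $B$ and $G>\varepsilon$ on $\partial B$.

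Suppose that $\Sym^kX\to V$ is birational. Its inverse is defined over $\R$. It induces a real rational map $\psi:V\dashrightarrow S$ such that $\Phi\circ\psi$ is the projection $\pi:V\to V_J$. The real points of $\Sym^kX$ lying over a neighborhood of $y$ are Zariski dense. Hence there is a real $f_0$ in the domain of $\psi$ with $\psi(f_0)\in B$ and $\varphi(\pi f_0)<\varepsilon$. Since $h\neq0$, there is also a real $f_1$ in the domain of $\psi$ with $\varphi(\pi f_1)<0$.

By convexity, $\varphi\circ\pi<\varepsilon$ on the segment from $f_0$ to $f_1$. On this segment $\psi$ extends to a continuous path in the real locus of a projective closure of $S$. The path starts in $B$ and cannot meet $\partial B$, so it ends in $B$. This contradicts $G(\psi(f_1))<0$.
\end{proof}

We will apply Proposition \ref{pro:fold} in the following form.

\begin{lem}\label{lem:test}
Let $J'\subset J$ be a nonempty set of slots of the same degree $d$, and let $g\ne0$ be a real form of degree $d$. Let $Z\subset\{g=0\}$ be an irreducible variety defined over $\R$. Consider points $\ell_1,\dots,\ell_k$ and nonzero vectors $c_i\in\C^J$ as follows.
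\begin{itemize}
\item The \emph{active} points $\ell_1,\dots,\ell_{k'}$ are real singular points of $g$. The Hessian of $g$ at $\ell_i$ is positive semidefinite, with kernel $E_i$.
\item The remaining points, called \emph{passive}, lie on $Z$ and are even in number. For them $E_i=A$. Either $g$ is singular along $Z$, or their vectors $c_i$ are supported on $J\setminus J'$.
\end{itemize}
If the spaces $T(c_i,\ell_i,E_i)$ are independent, then $\Sym^kX\to V$ is not birational.

Suppose moreover that the real singular points with positive semidefinite Hessian and kernel $\Gamma$ are Zariski dense in a linear space $\Gamma$. Then the active points may be arbitrary points of $\Gamma$, with $E_i=\Gamma$.
\end{lem}

\begin{proof}
Let $h$ be the sum of the functionals $g$ over the slots of $J'$. Then $h(x(c,\ell))=\gamma(c)g(\ell)$, where $\gamma(c)=\sum_{j\in J'}c_j$. All the $x(c_i,\ell_i)$ are critical points of $h$.

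Independence is a Zariski open condition. By density we may assume that the active points and their $c_i$ are real, that $\gamma(c_i)>0$ for these points, and that the passive data come in conjugate pairs. At an active point the Hessian of $h$ is $\gamma(c_i)$ times the Hessian of $g$, so its kernel is $T(c_i,\ell_i,E_i)$. Now Proposition \ref{pro:fold} applies.
\end{proof}

\begin{rmk}\label{rmk:split}
Divide $J$ into \emph{blocks}, each made of slots of one degree. Assign every point to a block, and take its vector $c_i$ supported there. Then independence can be checked one block at a time. In a block $\C^a\otimes S^dA$, an assigned point contributes $\C^a\otimes\ell_i^d+c_i\otimes\ell_i^{d-1}E_i$, and every other point contributes $\C^a\otimes\ell_i^d$. These conditions are open on an irreducible parameter space. We may therefore use a different specialization for each block.
\end{rmk}

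\begin{rmk}\label{rmk:easy}
Two elementary facts will be used repeatedly.
\begin{enumerate}
\item Let $W$ be the span of the $d$-th powers of the points of an irreducible variety, and let $U\subset S^dA$. Then $\dim(U+W)-\dim U$ general points of the variety have $d$-th powers independent modulo $U$.
\item If $\ell_i\in E$ and the spaces $\ell_i^{d-1}E$ are independent, then so are the $\ell_i^{d-1}A$. Indeed, the $\ell_i^{d-1}$ are independent, and we can split off a complement of $E$.
\end{enumerate}
\end{rmk}

We need two results on secant varieties. We state them in terms of tangent spaces, by Terracini's lemma. The first is part of the Alexander--Hirschowitz theorem \cite{AH}, and the second is part of \cite[Corollary 1.4]{AB}.

\begin{thm}\label{thm:known}
\leavevmode
\begin{enumerate}
\item Let $\dim E\ge6$, $d\ge3$ and $s\dim E\le\dim S^dE$. For $s$ general $\ell_i\in E$, the spaces $\ell_i^{d-1}E$ are independent.
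\item Let $a\in\{2,3\}$ and $\dim E=2\sigma+1$. For $a\sigma$ general pairs $(c_i,\ell_i)\in\C^a\times E$, the spaces $\C^a\otimes\ell_i^2+c_i\otimes\ell_iE$ are independent.
\end{enumerate}
\end{thm}

The next lemma adapts the stationarity argument of Blomenhofer and Casarotti \cite{BC1,BC2} to reducible representations.

\begin{lem}\label{lem:stat}
Consider finitely many irreducible families $\mathcal F_a$ of $N_a$-dimensional subspaces of a vector space $W$, each invariant under a group acting linearly on $W$. Put $M=\sum N_a$. For a subspace $\cA\subset W$, let $\kappa_a$ be the dimension of $T\cap\cA$ for general $T\in\mathcal F_a$. Assume that
\[
\sum_a(s_a+M)\kappa_a<\dim\cA
\]
for every nonzero invariant subspace $\cA$. Then $s_a$ general members of each $\mathcal F_a$, taken together, are independent.
\end{lem}

\begin{proof}
Let $U_j$ be the span of $s_a+j$ general members of each family, and let $T_a\in\mathcal F_a$ be further general members. If the conclusion fails, then $\sum_a\dim(T_a\cap U_j)$ is a nondecreasing function of $j\ge0$ with values in $[1,M]$. So for some $j<M$ we have $T_a\cap U_j=T_a\cap U_{j+1}$ for all $a$.

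Replacing the generators of $U_j$ one at a time, we see that $K(T_a)=T_a\cap U_j$ does not depend on the general $U_j$. Let $\cA$ be the span of all $K(T)$, with $T$ general in one of the families. This space is nonzero, invariant and contained in the general $U_j$. In particular $T\cap\cA=K(T)$.

Each generator $T$ of $U_{j+1}$ meets the sum of the other generators exactly in $K(T)$, and that sum contains $\cA$. Thus, when an element of $\cA$ is written as a sum of vectors from the generators, each vector lies in its $K(T)$. It follows that $\dim\cA\le\sum(s_a+j+1)\kappa_a$, a contradiction.
\end{proof}

We use it to interpolate cubics on intersections of diagonal quadrics. Let $H$ be a $D$-dimensional space with coordinates $z_1,\dots,z_D$. Fix integers $3\le\rho\le D/2$ and $1\le p\le0.9D$. Let $L$ be spanned by $z_1^2+\dots+z_\rho^2$ and $p-1$ general diagonal quadrics. Let $Y$ be the zero locus of $L$, and set
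\[
\Gamma=\{z_1=\dots=z_\rho=0\},\qquad Y'=Y\cap\Gamma.
\]
Assume that $\rho\le\sqrt D$ or $p=1$. For $D$ large, Bertini's theorem shows that $Y\subset H$ and $Y'\subset\Gamma$ are reduced irreducible complete intersections.

\begin{lem}\label{lem:cubic}
There is an absolute constant $C_0$ with the following property for all large $D$. In $S^3H$ take, at general points,
\begin{itemize}
\item $s_1$ spaces $\ell^2H$ and $s_2$ spaces $\ell^2T_\ell Y$, with $\ell\in Y$;
\item $s_3$ spaces $\ell^2T_\ell Y'$, with $\ell\in Y'$;
\item at most $D^2$ lines $\C\ell^3$, with $\ell\in Y$ or $\ell\in Y'$.
\end{itemize}
Assume that $s_3\le s_1+s_2$, and that $s_3=0$ if $\rho>\sqrt D$. If the dimensions add up to at most $D^3/6-C_0D^2$, then these spaces are independent.
\end{lem}

\begin{proof}
Project onto the span $W$ of the squarefree monomials. Write a tangent vector $v$ as $z_\alpha(v)=\xi_\alpha z_\alpha(\ell)$. The coefficient of $\ell^2v$ at a triple $\{\alpha,\beta,\gamma\}$ is
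\[
2z_\alpha(\ell)z_\beta(\ell)z_\gamma(\ell)\,(\xi_\alpha+\xi_\beta+\xi_\gamma),
\]
so each of our spaces injects into $W$. For the three families, $\xi$ ranges over spaces $R_a$ of dimensions
\[
N_1=D,\qquad N_2=D-p,\qquad N_3=D-\rho-p+1.
\]
The third family involves only the coordinates of $\Gamma$, and we omit it if $\rho>\sqrt D$. Up to rescaling the coordinates, $R_2$ is a general subspace of codimension $p-1$ in a hyperplane of $\C^D$, and $R_3$ is a general subspace of codimension $p-1$ in $\C^{D-\rho}$. Hence
\begin{enumerate}
\item[(i)] any $N_a$ of the relevant coordinates have rank at least $N_a-1$ on $R_a$;
\item[(ii)] a nonzero subspace of $R_2$ or $R_3$ supported on $\nu$ coordinates has dimension at most $\nu-p+1$.
\end{enumerate}

We apply Lemma \ref{lem:stat} to the group of sign changes. Increase the number of members of each family by $M=O(D)$, keeping the notation $s_a$. We still have $s_3\le s_1+s_2$ and $s_a=O(D^2)$. The total dimension $\Sigma$ is at most $\binom D3-C_1D^2$, where $C_1$ is as large as we wish if $C_0$ is large.

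Distinct triples have distinct characters. So a nonzero invariant subspace $\cA$ is spanned by the triples outside a set $\cT$ of cardinality $\tau\binom D3$, with $\tau<1$. Then $\kappa_a=\dim\Xi_a$, where $\Xi_a\subset R_a$ is cut out by the equations $\xi_\alpha+\xi_\beta+\xi_\gamma=0$ for the relevant triples of $\cT$.

\emph{Suppose $\tau\le0.99$.} Let $\tau_a$ be the density of $\cT$ among the triples relevant to $R_a$. Thus $\tau_1=\tau_2=\tau$ and $\tau_3\ge\tau-3\rho/D$. By averaging, some set of $N_a$ coordinates contains at least $\tau_a\binom{N_a-1}2$ triples of $\cT$ through a common element. Deleting that element gives a graph.

If a spanning forest of this graph has $f$ edges, the graph has at most $\binom{f+1}2$ edges. Hence $f\ge\sqrt{\tau_a}N_a-3$. The equations attached to a forest are independent, so (i) gives
\[
\kappa_a\le(1-\sqrt{\tau_a})N_a+4.
\]
Moreover $\sum s_aN_a\sqrt{\tau_a}\ge\tau\sum s_aN_a$. For $\tau\le1/4$ this holds because $\sqrt\tau\ge2\tau$ and the third family has at most half of the weight. For $1/4\le\tau\le0.99$ it holds term by term. Including the lines, the left side of the inequality in Lemma \ref{lem:stat} is at most $(1-\tau)\Sigma+O(D^2)$. For $C_1$ large, this is less than $(1-\tau)\binom D3=\dim\cA$.

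\emph{Suppose $\tau>0.99$.} Some pair of coordinates is completed to a triple of $\cT$ by every element of a set $I$ with $|I|\ge0.97D$. When the third family is present, we choose the pair and $I$ among the coordinates of $\Gamma$. Every $\xi\in\Xi_a$ is constant on $I$. Since $I$ contains a triple of $\cT$, this constant is zero.

Let $\nu$ be the size of the union of the supports of the $\Xi_a$. A coordinate in this union and two elements of $I$ form a triple outside $\cT$. Thus $\dim\cA\ge0.45D^2\nu$. On the other hand, $\kappa_1\le\nu$ and (ii) give $\kappa_a\le1.1\,\nu N_a/D$. The lines contribute nothing, because $\cT$ contains a triple of coordinates of $\Gamma$. So the left side is at most $1.1D^2\nu/6$. This is less than $\dim\cA$, also when $\nu=0$.
\end{proof}

\section{Problem reduction}\label{sec:reduction}

Consider an identifiable case of length $k$, and put $q_j=w_{d_j}-k$. The equality $k(n+r)=\dim V$ becomes
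\begin{equation}\label{eq:perfect}
q_1+\dots+q_r=kn.
\end{equation}
Let $m$ be the number of forms of the lowest degree $d_1$.

\begin{lem}\label{lem:reduced}
We have $q_j\ge0$ for all $j$. Deleting the forms with $q_j=0$ gives a reduced identifiable case with the same $k$. In a reduced case, $m\le k$, and $q_j>n$ for $j>m$.
\end{lem}

\begin{proof}
If $q_j<0$, the powers $\ell_i^{d_j}$ are dependent and the coefficients are not unique. If $q_j=0$, the $d_j$-th powers of $k$ general points form a basis, so the $j$-th form imposes no condition on a decomposition of the others. By \eqref{eq:perfect}, not all forms are deleted.

In a reduced case, $m$ general forms of degree $d_1$ lie in a space of dimension $k<w_{d_1}$, so $m\le k$. Finally, $w_{e+1}-w_e\ge n$ for all $e$.
\end{proof}

For a pair of quadrics $k=n+1<w_2$, so this case cannot arise by deleting forms. From now on we consider only reduced identifiable cases. In low degree, divisibility forces the number of forms to be either very small or large.

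\begin{lem}\label{lem:arith}
Let $d_r\le3$, and let $b$ be the number of cubics. If both degrees occur, then $b\le2$ and $k>w_2/3$. Moreover, either $r^4>n$, or the degrees are
\[
(2,2),\quad(3),\quad(2,3),\quad(3,3)\quad\text{or}\quad(3,3,3).
\]
\end{lem}

\begin{proof}
If both degrees occur, \eqref{eq:perfect} gives $k(n+b)\ge bw_3=bw_2(n+3)/3$. Together with $k<w_2$, this proves the first claim.

The integer $n+r$ divides $6\dim V=(n+1)(n+2)(3r+bn)$. Hence it divides $r(r-1)(r-2)(3-b)$. If this number is nonzero, then $n<r^4$. Otherwise $r\le2$, or $b=3$ and therefore $r=3$. A single quadric is not identifiable.
\end{proof}

Leaving aside the pair of quadrics, three cases remain:
\begin{enumerate}
\item $d_r\ge4$;
\item $d_r\le3$, $r^4>n$ and $q_1\ge0.9n$;
\item $d_r\le3$ and $q_1<0.9n$, or the degrees are $(3)$, $(2,3)$, $(3,3)$ or $(3,3,3)$.
\end{enumerate}
We show that none of them occurs for $n$ large. This gives the first part of Theorem \ref{thm:main}, since a general pair of quadrics has a unique simultaneous diagonalization. We also show that $d_r$ is bounded for each $n\ge9$. This gives the second part, because $r\le kn<nw_{d_r}$ by \eqref{eq:perfect}.

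In what follows, the meaning of ``$n$ large'' and all implied constants are independent of $r$ and of the degrees.

\section{The first case}\label{sec:first}

In degree at least four, a form can have so many isolated real zeros that they almost span $S^dA$. These will be the active points.

\begin{pro}\label{pro:first}
For $n$ large there is no reduced identifiable case with $d_r\ge4$. For each fixed $n\ge9$, there is none with $d_r$ large.
\end{pro}

\begin{proof}
Put $d=d_r$, $w=w_d$ and $t=\lfloor d/2\rfloor$. Let
\[
g=\sum_{l=1}^nb_l\prod_{a=0}^{t-1}(z_l-az_0)^2,
\]
where the $b_l$ are general real forms of degree $d-2t$ close to $z_0^{d-2t}$. By Bertini's theorem, $Z=\{g=0\}$ is singular only along finitely many lines, so it is reduced and irreducible. At each point $\ell$ of the grid $\{1\}\times\{0,\dots,t-1\}^n$, the Hessian of $g$ is positive semidefinite with kernel $\C\ell$.

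The span of the $e$-th powers of the grid points has codimension equal to the number of monomials of degree at most $e$ in $z_1,\dots,z_n$ with some exponent at least $t$. This number is nondecreasing in $e$. Call $\delta$ its value at $e=d$. Then
\[
\frac\delta w\le\frac{nw_{d-t}}{w_d}\le n\Big(1+\frac n{2t+1}\Big)^{-t},
\]
and the last expression decreases with $t$. Therefore
\begin{equation}\label{eq:delta}
\frac\delta w\le\frac{25}n,\qquad
\frac\delta w\le\frac{11^5}{n^4}\ \text{ if }d\ge10,\qquad
\limsup_{d\to\infty}\frac\delta w\le\frac n{2^n}.
\end{equation}
If $k\le w-\delta$, we apply Lemma \ref{lem:test} with $J=J'=\{r\}$ and $k$ active grid points. So assume $k>w-\delta$. Then $q_j<\delta$ for all $j$. Put $s_j=\lfloor q_j/n\rfloor$ and $s=s_r\le\delta/n$. We claim that
\begin{enumerate}
\item[(i)] for $s$ general points of $Z$ and each $e\in\{d_1,\dots,d_r\}$, the spaces $\ell^{e-1}A$ are independent;
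\item[(ii)] $s_1+\dots+s_{r-1}>3\delta$.
\end{enumerate}

Suppose first that $d\le9$ and $n$ is large. Then $w_{d-1}\le9w/n<k$, so all degrees equal $d$. Since $r=m\le k$, we get $q_j\ge n$ and $\sum s_j\ge k/2$. This gives (ii).

By projectivities, $Z$ degenerates to a multiple of a hyperplane $H$, and any points of $H$ are limits of points of $Z$. We have $sn\le\delta\le wn/(n+d)=\dim S^dH$. So (i) follows from Theorem \ref{thm:known}(1) and Remark \ref{rmk:easy}(2).

Suppose now that $d\ge10$ and $n$ is large, or that $n\ge9$ is fixed and $d$ is large. From $w_{e-1}\ge(w-\delta)e/(n+e)$ and \eqref{eq:delta} we obtain $s(n+1)^2<w_{e-1}$. For fixed $n$, this uses that $e\to\infty$ with $d$.

Hence, given fewer than $s$ points, there is a form $u\ne0$ of degree $e-1$ such that all the $z_lu$ are singular at them. This form does not vanish on $Z$. So the $z_lu$ generate all first-order jets at a further general point of $Z$, and (i) follows by induction.

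By Lemma \ref{lem:reduced}, the slots with $q_j<n$ contribute at most $k(n-1)$ to \eqref{eq:perfect}. Thus
\[
s_1+\dots+s_{r-1}\ge\frac{k-\delta}{2n}\ge\frac{w-2\delta}{2n}.
\]
This exceeds $3\delta$ if $\delta/w<1/(6n+2)$. That inequality follows from \eqref{eq:delta}, as $n(6n+2)<2^n$ for $n\ge9$. The claim is proved.

Let $k''\in\{3\delta,3\delta+1\}$ be even, and put $k'=k-k''$. For $s$ general points of $Z$, the space $U=\sum\ell^{d_1-1}A$ has dimension at most $2\delta$. The grid spans more than $k-\delta$ dimensions in degree $d_1$. So we can fix $k'$ active grid points whose $d_1$-th powers are independent modulo $U$. Equivalently, they are separated by forms of degree $d_1$ singular at the $s$ points. Multiplying by powers of $z_0$, we get the same property in all higher degrees.

Let $J$ consist of all slots, and let $J'=\{r\}$. Assign the active points to the last slot. By (ii), we can distribute $k''$ general passive points among the other slots, with at most $s_j$ in slot $j$. In each slot, the contributions of the assigned passive points and of the grid points are independent.

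It remains to add the other passive points by Remark \ref{rmk:easy}(1), for a total dimension at most $k+ns_j\le w_{d_j}$. If $d_j<d$, the powers of the points of $Z$ span $S^{d_j}A$. If $d_j=d$, they span $g^\perp$. This hyperplane does not contain $\ell^{d-1}A$ for a smooth point $\ell\in Z$, and if no passive point is assigned we only need $k\le w-1$. So Lemma \ref{lem:test} applies.
\end{proof}

\section{The second case}\label{sec:second}

We now assume that $d_r\le3$, $r^4>n$ and $q_1\ge0.9n$, with $n$ large. By Lemma \ref{lem:arith}, $m\ge n^{1/4}-2$. Here the active points will lie on a linear space. Set
\[
d=d_1,\quad w=w_d,\quad q=q_1,\quad\beta=\frac qn,\quad
\rho=2\Big\lfloor\frac k{8w_{d-1}}\Big\rfloor,\quad\lambda=\frac\rho n.
\]
Then $\rho\le(n+2)/8$, and $k\ge m\beta$ by \eqref{eq:perfect}. If $k\le w/2$, then $\beta\ge w/(2n)\ge n/4$ and $\rho\ge m/24-2$. If $k>w/2$, then $\rho\ge n/24-2$. Hence $\rho\to\infty$ with $n$, and
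\begin{equation}\label{eq:dich}
\text{either }\beta\lambda\ge20,\qquad\text{or }\ \beta<500,\ \ \lambda\ge\tfrac1{25}\ \text{ and }\ k>\tfrac w2.
\end{equation}
We choose
\[
g=\sum_{l=1}^{\rho/2}z_{\rho+l}^{d-2}(z_{2l-1}^2+z_{2l}^2),\qquad
Z=\{g=0\},\qquad\Gamma=\{z_1=\dots=z_\rho=0\}.
\]
The hypersurface $Z$ is irreducible. At the real points of $\Gamma$ where all $z_{\rho+l}>0$, the Hessian is positive semidefinite with kernel $\Gamma$. Moreover
\begin{equation}\label{eq:gamma}
\dim S^d\Gamma\ge w-\rho w_{d-1}\ge q+\tfrac34k.
\end{equation}

Take $k'\le0.7k$ general active points on $\Gamma$ and $k-k'$ general passive points on $Z$. We say that a set of slots \emph{carries} $u$ points of one kind if the independence in Remark \ref{rmk:split} holds whenever at most $u$ such points are assigned to it, with general $c_i$.

\begin{lem}\label{lem:blocks}
Let $E=\Gamma$ for active points and $E=A$ for passive points, and put $e=\dim E$. Consider slots of degree $d$.
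\begin{enumerate}
\item If $\sigma(e+3)<q$, then a block of $a\in\{2,3\}$ slots carries $a\sigma$ points.
\item If $q\ge n$, then one slot carries one passive point.
\item Fix $u\ge a\ge2$. There is a constant $C$ such that, if $q\ge ue/a+C$, $k>w/2$ and $n$ is large, then a block of $a$ slots carries $u$ points.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume $\sigma\ge1$. By \eqref{eq:gamma} and Remark \ref{rmk:easy}(1), the powers of the unassigned points are independent modulo any fixed subspace of dimension less than $q$. Since $\Gamma\subset Z$, we may place all assigned points on $\Gamma$. If $d=3$, we give $\sigma$ of them to each slot, and we conclude by Theorem \ref{thm:known}(1) and Remark \ref{rmk:easy}(2).

If $d=2$, then \eqref{eq:gamma} gives $2\sigma<\dim\Gamma$. Place the $a\sigma$ points in a subspace $A_0\subset\Gamma$ of dimension $2\sigma+1$, and write $E=A_0\oplus E'$. Their spaces are independent, by Theorem \ref{thm:known}(2) and the independence of the $c_i\otimes\ell_i$. They lie in
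\[
U=(\C^a\otimes S^2A_0)\oplus\bigoplus_ic_i\otimes\ell_iE'.
\]
The independence of the unassigned points modulo $U$ is an open condition, as long as the $c_i\otimes\ell_i$ stay independent. So we may check it when $\sigma$ of the $c_i$ are equal to each basis vector. Then $U=\bigoplus e_j\otimes U_j$ with $\dim U_j=\sigma e+2\sigma+1<q$, and we are done.

(2) Let $\ell$ be a smooth point of $Z$. By \eqref{eq:gamma}, the active points are independent modulo $\ell^{d-1}A$. The other passive points can be added, because $\ell^{d-1}A+g^\perp=S^dA$ and $k+n\le w$.

(3) Specialize the assigned points $\ell_1,\dots,\ell_u$ to the last $u$ basis vectors. Let $A_0\subset\Gamma$ be their span, and let $A_1$ be the span of the other basis vectors. The form $g$ involves only the coordinates of $A_1$. We have
\[
A_1=(\Gamma\cap A_1)\oplus P_+\oplus P_-,\qquad
P_\pm=\langle x_{2l-1}\pm\sqrt{-1}\,x_{2l}\mid1\le l\le\rho/2\rangle,
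\]
and each summand lies in $Z$. Cut each summand contained in $E$ into subspaces $P$ of dimension $a$ and a remainder of smaller dimension.

For each $P$, let $\Lambda_P\subset S^{d-1}A_0\otimes P$ be a general subspace of codimension $u$. The tensors $\ell^{d-1}\otimes v$ form an irreducible nondegenerate projective variety of dimension $u+a-2\ge u$. Therefore $\Lambda_P$ is spanned by such tensors.

In the quotient $\C^u$, the images of the spaces $\ell_i^{d-1}\otimes P$ are $u$ general subspaces $F_i$ of dimension $a$. The spaces $c_i\otimes F_i$ are independent. To see this, specialize $F_i$ to the span of the $a$ cyclically consecutive basis vectors starting with the $i$-th. Each basis vector then occurs with exactly $a$ of the general vectors $c_i$.

Let $\Lambda\subset S^dA$ be the sum of
\begin{itemize}
\item $S^dA_1\cap g^\perp$;
\item $A_0\cdot S^2A_1$, if $d=3$;
\item all the $\Lambda_P$, together with $S^{d-1}A_0\cdot(P_+\oplus P_-)$ if $E=\Gamma$.
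\end{itemize}
Its codimension is at most $ue/a+C$, so $\dim\Lambda\ge k$. The spaces of the assigned points are independent modulo $\C^a\otimes\Lambda$. We have checked this for the directions in each $P$, and it is clear for the remainders. For the directions in $A_0$, it follows from the pairwise independence of the $c_i$.

It remains to show that $\Lambda$ is a limit of spans of $\dim\Lambda$ powers of points of $Z$, with $k'$ of the points on $\Gamma$. The first summand has a basis of powers of points of $Z\cap A_1$. We can take $k'$ of them on $\Gamma$, since
\[
\dim S^d(\Gamma\cap A_1)\ge\tfrac34k-uw_{d-1}\ge0.7k.
\]
We add the other summands in the order listed, one vector at a time. For $\ell\in A_0$ and $v\in Z\cap A_1$, the point $\ell+tv$ lies on $Z$. Let $t\to\infty$. Modulo the part already built, the line through $(\ell+tv)^d$ tends to $\ell v^2$ at the second stage and to $\ell^{d-1}v$ at the third. Such vectors span the required summands. Semicontinuity concludes the proof.
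\end{proof}

Active points are smaller than passive ones, so a slot carries more of them.

\begin{lem}\label{lem:density}
Any $\mu\ge2$ slots of degree $d$ carry $\mu\beta(1+0.9\lambda)-O(1)$ active points. If $\beta\ge1$, they can instead carry $\mu\beta(1-0.1\lambda)-O(1)$ passive points.
\end{lem}

\begin{proof}
If $\beta\lambda\ge20$, we divide the slots into blocks of size two and three. We apply Lemma \ref{lem:blocks}(1) with $\sigma\ge q/(e+3)-1$. This gives at least $\beta(1+\lambda-4/n)-1$ active points, or $\beta(1-4/n)-1$ passive points, per slot. That is enough once $\rho\ge80$.

Otherwise we are in the second alternative of \eqref{eq:dich}. We use blocks of $a=1000$ slots and leave fewer than $a$ slots empty. For active points, take $u=\lfloor a\beta(1+\lambda)\rfloor-1$. If $\beta\ge1$, clearly $u\ge a$. If $\beta<1$, then both degrees occur, by \eqref{eq:perfect} and $m\le k$. In that case $d=2$ and $k>w-n$, so $\lambda\ge0.12$ and again $u\ge a$.

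For passive points, take $u=\lfloor a\beta\rfloor-1$ if $\beta\ge1.001$. With both choices, $u$ is bounded and $q-ue/a\to\infty$, so Lemma \ref{lem:blocks}(3) applies. The loss per slot is at most $2/a\le0.1\beta\lambda$. Finally, if $1\le\beta<1.001$, Lemma \ref{lem:blocks}(2) suffices for the passive points.
\end{proof}

\begin{pro}\label{pro:second}
For $n$ large there is no reduced identifiable case with $d_r\le3$, $r^4>n$ and $q_1\ge0.9n$.
\end{pro}

\begin{proof}
Suppose first that all degrees are equal. Then $k=m\beta$, and $\beta\ge1$ because $m\le k$. Let $J'$ consist of $m'=\lfloor m/2\rfloor$ slots. By Lemma \ref{lem:density}, the other $m''$ slots carry an even number $m''\beta(1-0.1\lambda)-O(1)$ of passive points. This leaves
\[
k'=m'\beta+0.1\lambda m''\beta+O(1)\le0.7k
\]
active points. Since $\lambda\beta m\to\infty$, the slots of $J'$ carry them, and Lemma \ref{lem:test} applies.

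Suppose now that there are $m$ quadrics and $b\in\{1,2\}$ cubics. Then $g=z_1^2+\dots+z_\rho^2$, and $\lambda\ge1/25$ because $k>w_2/3$. Let $J'$ consist of the quadric slots. By Lemma \ref{lem:cubic} with $p=1$, each cubic slot carries an even number $\sigma=n^2/6-O(n)$ of passive points. By \eqref{eq:perfect}, the number of active points is
\[
k'=k-b\sigma=m\beta+O(n).
\]
We have $k'\le0.7k$, since $k<w_2$.

Moreover $m\beta/n\to\infty$. Indeed, if $q\ge n^2/12$, then $m\beta\ge mn/12$. Otherwise $m\beta\ge w_2-q-2w_3/n\ge n^2/12-O(n)$. So $J'$ carries the active points by Lemma \ref{lem:density}, and Lemma \ref{lem:test} applies again.
\end{proof}

\section{The third case}\label{sec:third}

In the remaining cases the cubic slots must hold the active points as well. We take
\[
\rho=\lfloor\sqrt n\rfloor,\qquad Q=z_1^2+\dots+z_\rho^2,\qquad\Gamma=\{z_1=\dots=z_\rho=0\}.
\]
Each active point saves about $\rho$ conditions. The total saving has order $n^{5/2}$, which exceeds the error term of Lemma \ref{lem:cubic}.

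\begin{pro}\label{pro:third}
For $n$ large, the degrees $(3)$, $(2,3)$, $(3,3)$ and $(3,3,3)$ are not identifiable, and there is no reduced identifiable case with $d_r\le3$ and $q_1<0.9n$.
\end{pro}

\begin{proof}
For the four listed cases, $k=bn^2/6+O(n)$. Let $J=J'$ be the set of cubic slots, and let $g=z_0Q$. This cubic is singular along $Z=\{z_0=Q=0\}$. At the real points of $\Gamma$ with $z_0>0$, its Hessian is positive semidefinite with kernel $\Gamma$.

Choose $k'\in[k/4,k/4+2]$ with $k-k'$ even, and put $H=\{z_0=0\}$. Take the active points general on $\Gamma\cap H$ and the passive points general on $Z$. Distribute each kind evenly among the $b$ slots. An assigned point contributes
\[
\ell_i^2E_i=\ell_i^2(E_i\cap H)\oplus\C\ell_i^2x_0.
\]
The squares of the $n^2/6+O(n)$ points assigned to a slot are independent, by Remark \ref{rmk:easy}(1). In $S^3H$, the total dimension in each slot is
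\[
\frac{kn-k'\rho}b+O(n^2)=\frac{n^3}6-\frac{n^{5/2}}{24}+O(n^2).
\]
Lemma \ref{lem:cubic}, with $D=n$ and $p=1$, gives independence. So Lemma \ref{lem:test} applies.

Now let $d_r\le3$ and $q=q_1<0.9n$. Since $m\le k$, equation \eqref{eq:perfect} shows that both degrees occur. There are $m$ quadrics and $b\le2$ cubics, and $k=w_2-q$. From $mq\ge kn-2w_3$ we get $m\ge n^2/7$.

Take $g=Q$ and $Z=\{Q=0\}$. Let $L$, $Y$ and $Y'$ be as in Lemma \ref{lem:cubic}, with $H=A$ and $p=q$. Choose $k'\in[m/4,m/4+2]$ with $k-k'$ even. Take the active points general on $Y'$ and the passive points general on $Y\subset Z$. The squares of the points of $Y'$ span at least $w_2-\rho(n+1)-q\ge k'$ dimensions. Those of $Y$ span $L^\perp$, which has dimension $k$. Hence the $\ell_i^2$ form a basis of $L^\perp$.

Let $J$ consist of all slots, and let $J'=\{1,\dots,k'\}$. Give each point a cubic slot $j(i)$, distributing each of the ranges $i\le k'$, $k'<i\le m$ and $i>m$ evenly. Set
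\[
c_i=e_i+e_{j(i)}\quad(i\le m),\qquad c_i=e_{j(i)}\quad(i>m).
\]
Consider a linear relation among the spaces $T(c_i,\ell_i,E_i)$, with tangent directions $v_i\in E_i$. For $i\le m$, its component in slot $i$ gives $\ell_iv_i\in L^\perp$. Thus $v_i\in T_{\ell_i}Y'$ for $i\le k'$, and $v_i\in T_{\ell_i}Y$ for $k'<i\le m$.

In each cubic slot we therefore have a relation among spaces of the kinds listed in Lemma \ref{lem:cubic}, with $s_3\le s_2$. By \eqref{eq:perfect}, their total dimension is
\[
k+\frac{kn-mq-k'(\rho-1)}b+O(n)=w_3-\frac{k'(\rho-1)}b+O(n).
\]
As $k'\ge n^2/28$, Lemma \ref{lem:cubic} shows that these spaces are independent. So every $v_i$ is a multiple of $\ell_i$. The relation is then trivial, because the squares and the cubes of the $\ell_i$ are independent. Lemma \ref{lem:test} completes the proof.
\end{proof}

Propositions \ref{pro:first}, \ref{pro:second} and \ref{pro:third} cover the three cases of Section \ref{sec:reduction}, so Theorem \ref{thm:main} is proved.

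\end{document}
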